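# A short proof of stability and existence for relativistic plasma–vacuum interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secchi, Trakhinin and Wang proved a tame estimate for linearized relativistic plasma–vacuum interfaces in three dimensions under an explicit stability condition, together with linear and nonlinear well-posedness in two dimensions. We give a shorter proof of all three theorems. It rests on one energy estimate, in which the divergence and tangency constraints are estimated instead of imposed and the basic state need only satisfy algebraic relations on the boundary. No auxiliary Maxwell problem is solved, and the Nash–Moser iteration needs no modified state.

## 1. Introduction

We consider an ideal relativistic plasma occupying $\{x_1>\varphi(t,x')\}\subset\mathbb R^d$, $d=2,3$, and bordering on a vacuum. The total pressure, velocity, magnetic field and entropy $U=(q,v,H,S)$ obey ideal relativistic magnetohydrodynamics (RMHD). The vacuum field $u=(h,e)$ obeys Maxwell's equations. The interface moves with the plasma, and $H$ and $h$ are tangent to it. After rescaling, the speed of light is $1$.

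For the non-relativistic problem, Trakhinin [16] introduced the non-collinearity condition and Secchi–Trakhinin [12, 13] proved well-posedness under it. Morando et al. [7] treated the two-dimensional case. For the relativistic problem, Trakhinin [17] obtained a basic estimate when the comoving electric field is small. Secchi–Trakhinin–Wang [14] replaced smallness by an explicit inequality and proved existence in two dimensions. Their results are Theorems 2.1–2.3 below.

Much of [14] is spent on keeping constraints exactly satisfied. The linear problem is homogenized through an auxiliary Maxwell boundary problem [14, Lemma 3.1, Appendix D]. The approximate solution, and a modified state at every Nash–Moser step, require further induction and Maxwell problems [14, Lemma 5.1, Proposition 5.7]. Four families of error terms must then be estimated. Three observations remove this work.

1. The induction equation and the two Maxwell equations have a common form. Two identities for this form control the divergences and normal traces of $H,h,e$ for arbitrary sources.
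2. The resulting estimate requires no differential equation of the basic state, and its constant is small on short time intervals. Lower-order terms, including those usually dropped from the linearization, can therefore be added by a Neumann series.
3. The remaining conditions on the basic state can be enforced by an explicit formula. This leads to a nonlinear map whose derivative has an exact right inverse.

We keep several ideas from earlier work. The vacuum unknowns of §3.2, the cancellation of §4.4, and the absorption argument of §§4.5–4.6 come from [14], and are proved again here. Passing from boundary to volume integrals goes back to [15], the vacuum symmetrizer to [17], and iteration on the zero-order front terms to [12]. We use the good unknown of Alinhac [1], the spaces of Chen [3], and the scheme of Hörmander [5] with dyadic steps as in [2]. No result of [14] is assumed.

Section 2 states the theorems, and Section 3 reformulates the linearized problem. Section 4 proves linear stability. Section 5 proves existence in two dimensions.

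## 2. Preliminaries and main results

### 2.1. The problem in a fixed domain

Let $\Omega=\{x_1>0\}$, $\Sigma=\partial\Omega$, $X'=(X_2,X_3)$ and $\nabla'=(\partial_2,\partial_3)$. Formulas are written for $d=3$. For $d=2$, put $\partial_3=0$, $v_3=H_3=h_3=0$, $e=(0,0,e)$, and discard components that vanish identically.

Fix $\chi\in C_0^\infty(\mathbb R;[0,1])$ with $\chi=1$ on $[-1,1]$ and $\sup|\chi'|<1/4$. The functions $\Phi^\pm=\pm x_1+\chi(x_1)\varphi$ map $\Omega$ onto the plasma and vacuum regions. Physical derivatives become the commuting operators
$$\partial_1^\pm=(\partial_1\Phi^\pm)^{-1}\partial_1,\qquad \partial_\mu^\pm=\partial_\mu-\partial_\mu\Phi^\pm\,\partial_1^\pm\quad(\mu=t,2,3).$$
Set $N=(1,-\chi\nabla'\varphi)$, $\tau_2=(\chi\partial_2\varphi,1,0)$, $\tau_3=(\chi\partial_3\varphi,0,1)$ and $X_N=X\cdot N$. The problem for $Z=(U,u)$ and $\varphi$ is
$$\mathbb L_+=0,\quad \mathbb L_-=(\mathbb L_h,\mathbb L_e)=0\ \text{ in }\Omega,\qquad \mathbb B=0\ \text{ on }\Sigma,\qquad (Z,\varphi)|_{t=0}=(Z_0,\varphi_0),\tag{2.1}$$
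where $\nu=\chi\,v|_\Sigma$ and
$$\begin{aligned}
\mathbb L_+&=\partial_t^+U+\textstyle\sum_jA_j^+(U)\partial_j^+U,\\
\mathbb L_h(u;\nu)&=\partial_t^-h+\nabla^-\times e+\nu\,\nabla^-\!\cdot h,\qquad
\mathbb L_e(u;\nu)=\partial_t^-e-\nabla^-\times h+\nu\,\nabla^-\!\cdot e,\\
\mathbb B&=\big(\partial_t\varphi-v_N,\ \ q-\tfrac12|h|^2+\tfrac12|e|^2,\ \ \tau_2\cdot e-h_3\partial_t\varphi,\ \ \tau_3\cdot e+h_2\partial_t\varphi\big).
\end{aligned}$$

We use three properties of the RMHD system [4], [18, §5]. They hold in the hyperbolic region, where $|v|<1$ and the density lies in the interval $(\rho_*,\rho^*)$ on which the sound speed is in $(0,1)$.

- **(P1)** The rows of $\mathbb L_+$ for $H$ are $\mathbb L_H=\partial_t^+H-\nabla^+\times(v\times H)+v\,\nabla^+\!\cdot H$.
- **(P2)** There is a smooth positive definite symmetrizer $S_+(U)$ with $S_+\dot U\cdot\dot U\ge(1-|v|^2)|\dot H|^2$.
- **(P3)** If $H\cdot n=0$, then $S_+\big(\sum_jn_jA_j^+-(v\cdot n)I\big)\dot U\cdot\dot U=2\dot q\,(n\cdot\dot v)$.

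Here $S_+$ is the symmetrizer of [4, 18] divided by the Lorentz factor $\Gamma$. In the variables $(p,\Gamma v,H,S)$, with $p$ the gas pressure, it is block diagonal with $H$-block $\Gamma^{-2}I+v\otimes v$. This gives the bound in (P2).

Fix $t_0\in(0,\infty]$, and put $\Omega_T=(-t_0,T)\times\Omega$ and $\Sigma_T=(-t_0,T)\times\Sigma$. In [14], $t_0=\infty$. Let $\sigma(x_1)$ be smooth and nondecreasing, equal to $x_1$ near $0$ and constant for large $x_1$. Write
$$D_*=(D_0,\dots,D_d)=(\partial_t,\sigma\partial_1,\nabla'),\qquad D_*^\alpha=D_0^{\alpha_0}\cdots D_d^{\alpha_d}\partial_1^{\alpha_{d+1}},\qquad\langle\alpha\rangle=|\alpha|+\alpha_{d+1}.$$
The norm of $H_*^k(\Omega_T)$ is $\|z\|_k=\sum_{\langle\alpha\rangle\le k}\|D_*^\alpha z\|_{L^2(\Omega_T)}$, and $|z|_s$ is the norm of $H^s(\Sigma_T)$. A function *vanishes in the past* if it is zero for $t<0$.

### 2.2. Linear stability results

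For a basic state $(\mathring Z,\mathring\varphi)$ and a constant state $\bar Z$, set
$$\mathring C_k=1+\|\mathring Z-\bar Z\|_{k+4}+|\mathring\varphi|_{k+4},\qquad \zeta=\mathring e_1+\mathring v_2\mathring h_3-\mathring v_3\mathring h_2 .$$
For $d=2$ we have $\zeta=0$. We call the state *admissible* if the following conditions hold.

- $\mathring C_5\le K$, $\sup|\mathring\varphi|<3$, and $\mathring U$ stays in a compact part of the hyperbolic region.
- On $\Sigma_T$,
$$\mathring{\mathbb B}_1=\mathring{\mathbb B}_3=\mathring{\mathbb B}_4=0,\qquad \mathring H_N=\mathring h_N=0.\tag{2.2}$$
- For $d=2$, $|\mathring H|+|\mathring h|\ge\delta>0$ on $\Sigma_T$. For $d=3$,
$$|\mathring H\times\mathring h|\ge\delta>0\ \text{ on }\Sigma_T,\qquad\sup_{\Sigma_T}\frac{|\zeta|\,|(\mathring H',\mathring h')|\,|N|}{|\mathring H_2\mathring h_3-\mathring H_3\mathring h_2|\,(1-|\mathring v|)}<\frac12.\tag{2.3}$$

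In linear problems, $N,\tau_j,\partial^\pm$ and $\nu$ belong to the basic state. For a variation $(\delta Z,\psi)$ we put $\Psi=\chi\psi$ and denote the good unknown by
$$Z=(U,u)=\big(\delta U-\Psi\partial_1^+\mathring U,\ \delta u-\Psi\partial_1^-\mathring u\big).$$
Let $\mathbb L_+'$ be the derivative of $\mathbb L_+$ in $U$ with $\varphi$ fixed. Let $\delta\mathbb B$ be the derivative of $\mathbb B$ in the direction $(\delta Z,\psi)$. The effective linear problem is
$$\mathbb L_+'U=f^+,\qquad\mathbb L_-(u;\nu)=f^-,\qquad\delta\mathbb B=g,\qquad (Z,\psi)=0\ \text{ for }t<0.\tag{2.4}$$

**Theorem 2.1.** *Let $d=3$, $m\ge6$ and $T>0$. Let the basic state be admissible, with $\mathring C_m<\infty$ and*
$$\mathbb L_h(\mathring u;\nu)=0,\qquad\nabla^-\!\cdot\mathring h=0.\tag{2.5}$$
*Let $(f^+,f^-,g)\in H_*^{m+1}\times H^{m+2}\times H^{m+5/2}$ vanish in the past. Then every solution $(Z,\psi)\in H_*^m\times H^{m+1/2}$ of (2.4) satisfies*
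$$\begin{aligned}\|U\|_m+\|u\|_{H^m}+|\psi|_{m+1/2}\lesssim{}&\|f^+\|_{m+1}+\|f^-\|_{H^{m+2}}+|g|_{m+5/2}\\&+\mathring C_m\big(\|f^+\|_6+\|f^-\|_{H^7}+|g|_8\big).\end{aligned}\tag{2.6}$$

**Theorem 2.2.** *Let $d=2$, with the other hypotheses unchanged. Then (2.4) has a unique solution $(U,u,\psi)\in H_*^m\times H^m\times H^{m+1/2}$, and (2.6) holds.*

Implicit constants depend on $K,m,\bar Z,t_0$, an upper bound for $T$, and the margins in the conditions of admissibility.

**Remark 2.1.** These statements contain [14, Theorems 2.1 and 2.2], which assume more of the basic state and take $T$ small. We use the boundary operator as it is defined there, namely as $\delta\mathbb B$. The expanded formula for its zero-order coefficient in [14] omits the factor $\partial_1\Phi^-=-1$ in the vacuum terms.

### 2.3. Nonlinear existence result

The interior equations and $\mathbb B_1=0$ determine the time derivatives of $(Z,\varphi)$ at $t=0$ from the data. The data are *compatible up to order $k$* if these derivatives satisfy $\partial_t^j\mathbb B|_{t=0}=0$ for $j\le k$.

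**Theorem 2.3.** *Let $d=2$, $m\ge12$, and $(Z_0-\bar Z,\varphi_0)\in H^{m+11.5}(\Omega)\times H^{m+12}(\mathbb R)$ with $\bar v_1=0$ and $\sup|\varphi_0|<1$. Suppose that $U_0$ stays in a compact part of the hyperbolic region, that the data are compatible up to order $m+10$, and that initially*
$$\nabla^+\!\cdot H=\nabla^-\!\cdot h=0\ \text{ in }\Omega,\qquad H_N=h_N=0,\quad |H|+|h|\ge\delta>0\ \text{ on }\Sigma.$$
*Then (2.1) has a unique solution on some interval $[0,T]$ with $U-\bar U\in H_*^m$, $u-\bar u\in H^m$ and $\varphi\in H^{m+1/2}$.*

The condition $\bar v_1=0$ is necessary for $\partial_t\varphi\in L^2$, and is implicit in [14, Lemma 2.2].

### 2.4. Notation and standard tools

The symbol $\partial$ stands for any of $\partial_t,\partial_2,\partial_3$. We use the following facts.

*Products* [18, §3.2]. We have $H_*^3\subset L^\infty$, and $\|F(a)\|_k\le C(\|a\|_4)\|a\|_k$ for smooth $F$ with $F(0)=0$. Moreover,
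$$\begin{aligned}\|D_*^\beta a\,D_*^\gamma b\|_0&\lesssim\|a\|_4\|b\|_k+\|a\|_k\|b\|_4,&&\langle\beta\rangle+\langle\gamma\rangle\le k,\\ |\partial^\beta a\,\partial^\gamma b|_s&\lesssim|a|_2|b|_{s+k}+|a|_{s+k}|b|_2,&&|\beta|+|\gamma|\le k,\ s\ge0.\end{aligned}\tag{2.7}$$

*Traces.* For $k\ge2$,
$$|z|_{k-1}\lesssim\|z\|_k,\qquad|z|_{k-1/2}\lesssim\|z\|_k+\|\partial_1z\|_{k-1},\qquad\|z/\sigma\|_k\lesssim\|z\|_{k+2}\ \text{ if }z|_\Sigma=0.\tag{2.8}$$
The first bound is in [9], and the second is the $H^1$ trace theorem. The third follows from $z/x_1=\int_0^1(\partial_1z)(sx_1)\,ds$.

*Short intervals.* If $z=0$ for $t<T-\ell$, then $z=\int_0^\ell\partial_tz(\cdot-s)\,ds$, so
$$\|z\|_{k-1}\lesssim\ell\|z\|_k,\qquad|z|_{s-1}\lesssim\ell|z|_s.\tag{2.9}$$
By reflection across $t=T$, the spaces of such functions in $H^s(\Sigma_T)$ interpolate with constants independent of $\ell$.

*Smoothing* [1], [8, Lemma 9.1]. On the functions in $H_*^k(\Omega_T)$ or $H^k(\Sigma_T)$ that vanish in the past, there are linear operators $\mathcal S_\theta$, $\theta\ge1$, preserving that property. For indices $j,k\ge4$ in a bounded range they satisfy
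$$\|\mathcal S_\theta z\|_k\lesssim\theta^{(k-j)_+}\|z\|_j,\qquad\|z-\mathcal S_\theta z\|_k\lesssim\theta^{k-j}\|z\|_j\quad(k\le j).\tag{2.10}$$

*Linear existence* [10, 11]. Consider a symmetric hyperbolic system with smooth coefficients, a boundary matrix of constant rank on the boundary, and smooth maximally nonnegative boundary conditions. For a smooth compactly supported source vanishing for $t<t_1$, it has a smooth solution vanishing for $t<t_1$. By finite speed of propagation this applies in the half-space.

## 3. Reformulation of the linearized problem

### 3.1. Two identities for field equations

Each of $\mathbb L_H,\mathbb L_h,\mathbb L_e$ has the form
$$F=\partial_t^\pm X+\nabla^\pm\times P+\nu\,\nabla^\pm\!\cdot X.\tag{3.1}$$
Taking the divergence gives the first identity below. The second is the chain rule.
$$(\partial_t^\pm+\nu\cdot\nabla^\pm+\nabla^\pm\!\cdot\nu)\,\nabla^\pm\!\cdot X=\nabla^\pm\!\cdot F,\qquad\partial_1\Phi^\pm\,\nabla^\pm\!\cdot X=\partial_1X_N+\nabla'\cdot(\partial_1\Phi^\pm X').\tag{3.2}$$
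On $\Sigma$ we have $N\cdot\nabla^\pm\times P=\partial_2(\tau_3\cdot P)-\partial_3(\tau_2\cdot P)$ and $N\cdot\partial_t^\pm X+\partial_t\varphi\,\nabla^\pm\!\cdot X=\partial_tX_N+\nabla'\cdot(X'\partial_t\varphi)$. Hence
$$F_N=\partial_tX_N+\partial_2(\tau_3\cdot P+X_2\partial_t\varphi)-\partial_3(\tau_2\cdot P-X_3\partial_t\varphi)+(\nu_N-\partial_t\varphi)\nabla^\pm\!\cdot X.\tag{3.3}$$
For any two vectors,
$$\tau_2\cdot(\nu\times X)=\nu_3X_N-\nu_NX_3,\qquad\tau_3\cdot(\nu\times X)=\nu_NX_2-\nu_2X_N.\tag{3.4}$$
If $\nu_N=\partial_t\varphi$ on $\Sigma$, then (3.3) becomes
$$F_N=\partial_tX_N+\nabla'\cdot(\nu'X_N)+\partial_2\big(\tau_3\cdot(P+\nu\times X)\big)-\partial_3\big(\tau_2\cdot(P+\nu\times X)\big).\tag{3.5}$$
For the nonlinear operators, with $\nu=v$ on $\Sigma$, (3.3) reads
$$\begin{aligned}N\cdot\mathbb L_H&=\partial_tH_N+\nabla'\cdot(v'H_N+\mathbb B_1H')-\mathbb B_1\nabla^+\!\cdot H,\\ N\cdot\mathbb L_h&=\partial_th_N+\partial_2\mathbb B_4-\partial_3\mathbb B_3-\mathbb B_1\nabla^-\!\cdot h.\end{aligned}\tag{3.6}$$
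In particular, (3.2) and (3.6) propagate the initial constraints of Theorem 2.3.

### 3.2. Symmetric form

Fix an admissible state. From now on $\nu$ may be either $\chi\mathring v|_\Sigma$ or $\mathring v$. Let $\bar\nu$ be its value at the constant state, and put
$$M_k=1+\|\mathring Z-\bar Z\|_{k+3}+\|\nu-\bar\nu\|_{k+3}+|\mathring\varphi|_{k+4}\lesssim\mathring C_k.$$
The symbol $\mathsf c$ denotes any coefficient that differs from a smooth function of $x_1$, with bounded derivatives, by a term of $H_*^{k+1}$ norm $\lesssim M_k$ for $5\le k\le m$. The coefficients in the boundary conditions (3.9) below, and their first derivatives, obey the same bounds in $H^{k+1}(\Sigma_T)$.

Introduce the comoving fields $E=e+\nu\times h$ and $G=h-\nu\times e$. Their tangential components are denoted by $E_j=\tau_j\cdot E$ and $G_j=\tau_j\cdot G$, for $j=2,3$. Set
$$V=(V^{\rm I},V^{\rm II}),\qquad V^{\rm I}=(q,v_N,E_2,E_3,G_2,G_3),\qquad V^{\rm II}=(H_N,h_N,e_N,v',H',S).$$
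Define the symmetric matrix $S_-$ by $S_-u=(G,E)$. Then $S_-u\cdot u\ge(1-|\nu|)|u|^2$.

**Lemma 3.1.** *The map $Z\mapsto V$ is invertible, say $Z=\mathsf JV$. With $f=(f^+,f^-)$, the interior equations in (2.4) are equivalent to*
$$\sum_{\mu=0}^dA_\mu D_\mu V+B\,\partial_1V=\mathsf cV+\mathsf cf.\tag{3.7}$$
*The $A_\mu$ are symmetric of class $\mathsf c$, with $A_0=\mathsf J^{\mathsf T}\operatorname{diag}(S_+,S_-)\mathsf J$. The matrix $B$ is constant and symmetric, with*
$$BV\cdot V=2(qv_N-E_2G_3+E_3G_2).\tag{3.8}$$

*Proof.* If $E_j=G_j=h_N=e_N=0$, then $E,G$ are parallel to $N$ and $h,e$ are orthogonal to it. Thus $S_-u\cdot u=0$, so $u=0$. This proves invertibility.

For constant $\nu$ and $D^-=\partial_t^-+\nu\cdot\nabla^-$, we have $\mathbb L_-=(D^-h+\nabla^-\times E,\ D^-e-\nabla^-\times G)$. Therefore
$$S_-u\cdot\mathbb L_-=\tfrac12D^-(S_-u\cdot u)+\nabla^-\!\cdot(E\times G).$$
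So $S_-$ is a symmetrizer. On $\Sigma$ the field $D^-$ is tangent and $\partial_1\Phi^-=-1$. The coefficient of $\partial_1$ there has quadratic form $-2N\cdot(E\times G)=-2(E_2G_3-E_3G_2)$. The plasma contributes $2qv_N$, by (P3) and (2.2).

Multiply the equations by $\mathsf J^{\mathsf T}\operatorname{diag}(S_+,S_-)$. The coefficient of $\partial_1V$ equals $B$ on $\Sigma$, so by (2.8) it has the form $B+\sigma A_1$. ∎

### 3.3. Boundary conditions

Let $D=\partial_t+\mathring v'\cdot\nabla'$, and define
$$\mathcal B(Z,\psi)=\begin{pmatrix}D\psi-v_N\\ q-\mathring h_2G_2-\mathring h_3G_3+\zeta e_N\\ E_2-\mathring h_3v_N+\zeta\partial_2\psi\\ E_3+\mathring h_2v_N+\zeta\partial_3\psi\end{pmatrix},\qquad\mathcal P(Z,\psi)=\big(\mathbb L_+'U,\ \mathbb L_-(u;\nu),\ \mathcal B(Z,\psi)\big).\tag{3.9}$$

By (2.2) and (3.4), $\mathring e+\mathring v\times\mathring h=\zeta N$ and $\mathring h=\mathring h_2\tau_2+\mathring h_3\tau_3$ on $\Sigma$. Hence $\mathring h\cdot h-\mathring e\cdot e=\mathring h_2G_2+\mathring h_3G_3-\zeta e_N$.

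Let $\varrho=\delta(h\cdot N)|_\Sigma$. It equals $h_N-\mathring h'\cdot\nabla'\psi$ up to a multiple of $\psi$. Expanding with (3.4), we get
$$\mathbb B^\sharp:=\big(\delta\mathbb B_1,\ \delta\mathbb B_2,\ \delta\mathbb B_3+\mathring v_3\varrho+\mathring h_3\delta\mathbb B_1,\ \delta\mathbb B_4-\mathring v_2\varrho-\mathring h_2\delta\mathbb B_1\big)=\mathcal B(Z,\psi)+b\psi.\tag{3.10}$$
The vector $b$ is linear in $\partial_1\mathring Z|_\Sigma$, and $|b|_{k+1/2}\lesssim\mathring C_k$.

We also need Alinhac's identity $\delta(\partial_\mu^\pm z)=\partial_\mu^\pm(\delta z-\Psi\partial_1^\pm\mathring z)+\Psi\partial_1^\pm\partial_\mu^\pm\mathring z$. It gives
$$\delta\mathbb L_+=\mathbb L_+'U+\Psi\partial_1^+\mathring{\mathbb L}_+,\qquad\delta\mathbb L_h=\mathbb L_h(u;\nu)+\Psi\partial_1^-\mathring{\mathbb L}_h+(\delta\nu-\Psi\partial_1^-\nu)\nabla^-\!\cdot\mathring h,\tag{3.11}$$
and likewise for $\mathbb L_e$. Below, $f_H,f_h,f_e$ are the components of $f$ in the three field equations.

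**Lemma 3.2.** *Assume (2.5), and put*
$$\varrho_0=\int_0^t(N\cdot f_h-\partial_2g_4+\partial_3g_3)\,dt',\qquad g^\sharp=(g_1,\ g_2,\ g_3+\mathring v_3\varrho_0+\mathring h_3g_1,\ g_4-\mathring v_2\varrho_0-\mathring h_2g_1).$$
*For functions vanishing in the past, (2.4) is equivalent to*
$$\mathcal P(Z,\psi)+(0,b\psi)=(f,g^\sharp).\tag{3.12}$$

*Proof.* By (2.5) and (3.11), the linearization of the second line of (3.6) is
$$N\cdot f_h=\partial_t\varrho+\partial_2\delta\mathbb B_4-\partial_3\delta\mathbb B_3.$$
If $\delta\mathbb B=g$, this gives $\varrho=\varrho_0$. If $\mathbb B^\sharp=g^\sharp$, it gives $\partial_t(\varrho-\varrho_0)+\nabla'\cdot(\mathring v'(\varrho-\varrho_0))=0$, so again $\varrho=\varrho_0$. In either case (3.10) yields the other boundary condition. ∎

## 4. Linear stability

Put $Y=(V^{\rm I},H_N,h_N,e_N)$ and $f_N=(N\cdot f_H,N\cdot f_h,N\cdot f_e)$. We measure solutions and data by
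$$\mathcal X_k=\|Z\|_k+\|\partial_1Y\|_{k-1}+|\psi|_{k+1/2},\qquad\mathcal D_k=\|f\|_k+\|\partial_1f_N\|_{k-1}+|g|_{k+1/2}.$$
Call a function *$\ell$-short* if it vanishes for $t<\max(0,T-\ell)$.

**Proposition 4.1.** *Let $d=2,3$ and $m\ge5$, and let the state be admissible with $M_m<\infty$. For $\ell$ small, independently of $M_m$, every $\ell$-short solution of $\mathcal P(Z,\psi)=(f,g)$ with $\mathcal X_m<\infty$ satisfies*
$$\mathcal X_m\lesssim\ell^{1/8}(\mathcal D_m+M_m\mathcal D_5).$$

The proof occupies §§4.1–4.6.

### 4.1. Prelude

Set $\mathcal N=\mathcal X_m+\mathcal D_m+M_m(\mathcal X_5+\mathcal D_5)$. It suffices to prove
$$\mathcal X_m\lesssim\ell^{1/8}\mathcal N,\tag{4.1}$$
and to use this first for $m=5$, where $M_5\lesssim1$, and then for general $m$.

Apply (2.7) to a first derivative of $\mathsf c$ and to $z$. For $\beta\ne0$ and $k\le m$ this gives
$$\begin{aligned}\|D_*^\beta\mathsf c\,D_*^\gamma z\|_0&\lesssim\|z\|_k+M_m\|z\|_4,&&\langle\beta\rangle+\langle\gamma\rangle\le k+1,\\|\partial^\beta\mathsf c\,\partial^\gamma z|_{1/2}&\lesssim|z|_{k-1/2}+M_m|z|_2,&&|\beta|+|\gamma|\le k.\end{aligned}\tag{4.2}$$
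These bounds control all products and commutators below. By (2.9), a term with one derivative to spare is $O(\ell\mathcal N)$. In particular this holds for $M_m\|(Z,f)\|_4$ and $M_m|(Y,\psi,\partial\psi,g)|_2$.

Let $\omega=T-t$. Suppose that an $\ell$-short function $z$ solves $\sum A_\mu D_\mu z+B\partial_1z=F$. Multiplying by $2\omega z$ and integrating gives
$$\int_{\Omega_T}A_0z\cdot z=\int_{\Sigma_T}\omega\,Bz\cdot z+O\big(\ell\|z\|_0(\|z\|_0+\|F\|_0)\big).\tag{4.3}$$
The same identity holds with $B=0$ for any symmetric system involving only $D_*$. We compute as if the solution were smooth, and justify this at the end of §4.6.

### 4.2. Estimate of the constraints and the front

By (P1), the linearized induction equation has the form (3.1) with
$$X=H,\qquad\nu=\mathring v,\qquad P=-\mathring v\times H-v\times\mathring H,\qquad F=f_H-v\,\nabla^+\!\cdot\mathring H.$$
The Maxwell equations have this form with $F=f_h$ and $F=f_e$. In all three cases $\|F\|_m+\|\partial_1F_N\|_{m-1}\lesssim\mathcal N$.

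Let $r_X=\partial_1\Phi^\pm\,\nabla^\pm\!\cdot X$ for $X=H,h,e$. By (3.2), $\|r_X\|_{m-1}+M_m\|r_X\|_4\lesssim\mathcal N$. Since $\nu_N=\partial_t\mathring\varphi$ on $\Sigma$, the first identity in (3.2) takes the form
$$\partial_tr_X+\mathsf c\cdot(\sigma\partial_1,\nabla')r_X+\mathsf c\,r_X=\partial_1F_N+\nabla'\cdot(\partial_1\Phi^\pm F').\tag{4.4}$$
The right side is $O(\mathcal N)$ in $H_*^{m-1}$. Apply $D_*^\beta$ with $\langle\beta\rangle\le m-1$, and use (4.3) with $B=0$. We obtain
$$\|r_X\|_{m-1}\lesssim\ell\mathcal N.\tag{4.5}$$
Now (3.7) expresses $\partial_1V^{\rm I}$, and (3.2) expresses $\partial_1X_N$, through $D_*V$, $V$, $f$ and $r_X$. With (2.8),
$$\|\partial_1Y\|_{m-1}+|Y|_{m-1/2}\lesssim\|Z\|_m+\ell\mathcal N.\tag{4.6}$$

Next apply (3.5) to $X=H$ and $X=h$. For $H$, use (3.4) with $P+\nu\times X=-v\times\mathring H$. For $h$, use the last two boundary conditions; the second derivatives of $\psi$ cancel. In both cases
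$$|DX_N-\mathring X'\cdot\nabla'v_N|_{m-1/2}\lesssim\mathcal N.$$
Since $v_N=D\psi-g_1$, the function $\eta_X=X_N-\mathring X'\cdot\nabla'\psi$ satisfies $|D\eta_X|_{m-1/2}\lesssim\mathcal N$.

The transport estimate $|z|_s\lesssim\ell|Dz|_s$ holds for $s=0,1$, hence for $s=1/2$. Apply it to $z=\partial^\beta\eta_X$ with $|\beta|\le m-1$. This gives
$$|\eta_X|_{m-1/2}\lesssim\ell\mathcal N.\tag{4.7}$$

By admissibility, the vectors $\mathring H',\mathring h'$ span $\mathbb R^{d-1}$ uniformly. Thus
$$\nabla'\psi=p_H(H_N-\eta_H)+p_h(h_N-\eta_h)\tag{4.8}$$
with vectors $p_H,p_h$ depending smoothly on the state. For $d=3$, Cramer's rule gives
$$|(p_H,p_h)|=\frac{|(\mathring H',\mathring h')|}{|\mathring H_2\mathring h_3-\mathring H_3\mathring h_2|}.$$
The first boundary condition then gives $\partial_t\psi$. So $|\psi|_{m+1/2}\lesssim|Y|_{m-1/2}+\ell\mathcal N$, and
$$\mathcal X_m\lesssim\|Z\|_m+\ell\mathcal N\lesssim\sum_{\langle\alpha\rangle=m}\|D_*^\alpha V\|_0+\ell\mathcal N.\tag{4.9}$$

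### 4.3. Estimate of non-tangential derivatives

Let $\langle\alpha\rangle=m$, and suppose first that $\alpha_{d+1}\ge1$. Then
$$\|D_*^\alpha V^{\rm I}\|_0\lesssim\|\partial_1V^{\rm I}\|_{m-2}\lesssim\ell\mathcal N,\qquad\|D_*D_*^\alpha V^{\rm I}\|_0\lesssim\|\partial_1V^{\rm I}\|_{m-1}\lesssim\mathcal N.$$
The rows of (3.7) belonging to $V^{\rm II}$ do not contain $B$. They form a symmetric system for $D_*^\alpha V^{\rm II}$ that involves only $D_*$ and has a source of size $O(\mathcal N)$ in $L^2$. So (4.3) applies with no boundary term.

Suppose next that $\alpha_{d+1}=0$. The commutator $[D_*^\alpha,B\partial_1]V$ is bounded by $\|\partial_1V^{\rm I}\|_{m-1}$, and the other commutators are bounded by (4.2). Hence
$$\int_{\Omega_T}A_0D_*^\alpha V\cdot D_*^\alpha V=\int_{\Sigma_T}\omega\,BD_*^\alpha V\cdot D_*^\alpha V+O(\ell\mathcal N^2).\tag{4.10}$$
If $\alpha_1\ge1$, the boundary term vanishes. We have proved $\|D_*^\alpha V\|_0^2\lesssim\ell\mathcal N^2$ whenever $\alpha_1+\alpha_{d+1}\ge1$.

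### 4.4. Cancellation

Let $D_*^\alpha=\partial^\alpha$ with $|\alpha|=m$, and write $\hat z=\partial^\alpha z$. Let $\mathsf R$ denote any $\ell$-short function with $|\mathsf R|_{1/2}\lesssim\mathcal N$. Then $\hat\psi=\mathsf R$ and $\hat Y=\partial\mathsf R$.

The form $\int_{\Sigma_T}\omega\,a\,\partial b$ is bounded by $\ell|a|_0|b|_1$. After integration by parts and (2.9), it is also bounded by $C\ell|a|_1|b|_0$. Interpolation gives
$$\int_{\Sigma_T}\omega\,\mathsf R\,\partial\mathsf R=O(\ell\mathcal N^2).\tag{4.11}$$

Put $\phi=\zeta\hat\psi$. The differentiated boundary conditions give
$$\begin{aligned}\zeta\hat v_N&=D\phi+\mathsf R,&\hat q&=\mathring h_2\hat G_2+\mathring h_3\hat G_3-\zeta\hat e_N+\mathsf R,\\ \hat E_2&=\mathring h_3\hat v_N-\partial_2\phi+\mathsf R,&\hat E_3&=-\mathring h_2\hat v_N-\partial_3\phi+\mathsf R.\end{aligned}$$
When these are inserted in (3.8), the terms containing $\mathring h$ cancel:
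$$\tfrac12B\hat V\cdot\hat V=-\hat e_ND\phi+\hat G_3\partial_2\phi-\hat G_2\partial_3\phi+\textstyle\sum\mathsf R\,\partial\mathsf R.$$
For $X=e$, identity (3.5) reads
$$\partial_te_N+\nabla'\cdot(\nu'e_N)-\partial_2G_3+\partial_3G_2=N\cdot f_e.\tag{4.12}$$
Apply $\partial^\alpha$ to it. The commutator and the right side are sums of terms $\partial\mathsf R$. Testing with $\omega\phi$ and using (4.11), we find
$$\int_{\Sigma_T}\omega\big(-\hat e_ND\phi+\hat G_3\partial_2\phi-\hat G_2\partial_3\phi\big)=-\int_{\Sigma_T}\phi\,\hat e_N+O(\ell\mathcal N^2).$$
Therefore (4.10) becomes
$$\int_{\Omega_T}A_0\,\partial^\alpha V\cdot\partial^\alpha V+2\int_{\Sigma_T}\zeta\,\partial^\alpha\psi\,\partial^\alpha e_N=O(\ell\mathcal N^2).\tag{4.13}$$
For $d=2$ we have $\zeta=0$, and (4.1) follows. It remains to treat $d=3$.

### 4.5. Estimate with a spatial derivative

Now let $\hat z=\partial^\beta z$ with $|\beta|=m-1$, so that $\|\hat Z\|_0\lesssim\ell\mathcal N$. Write $\simeq$ for equality up to $O(\ell\mathcal N^2)$. Sum (4.13) over $\partial^\alpha=\partial_2\partial^\beta$ and $\partial_3\partial^\beta$ to get $\mathcal E+2I\simeq0$, where
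$$\mathcal E=\sum_{j=2,3}\int_{\Omega_T}\big(S_+\partial_j\hat U\cdot\partial_j\hat U+S_-\partial_j\hat u\cdot\partial_j\hat u\big),\qquad I=\int_{\Sigma_T}\zeta\,\nabla'\hat\psi\cdot\nabla'\hat e_N.$$

For $X=H,h$, put $a_X=\chi(x_1/\varepsilon)(\zeta p_X)|_\Sigma$, and let $\kappa=|(a_H,a_h)|$. By (2.3) and the Lipschitz continuity of the state, we can fix $\varepsilon>0$ and $\theta<1$ so that $\kappa=0$ for $x_1\ge1$ and
$$2\kappa|N|\le\theta\min(1-|\mathring v|,\,1-|\nu|)\quad\text{in }\Omega_T.\tag{4.14}$$

By (4.7) and (4.8), $\zeta\nabla'\hat\psi-\sum_Xa_X\hat X_N$ is $O(\ell\mathcal N)$ in $H^{1/2}(\Sigma_T)$. Passing to volume integrals,
$$I\simeq\sum_X\int_{\Sigma_T}\hat X_N\,a_X\cdot\nabla'\hat e_N\simeq\sum_X\int_{\Omega_T}\Big[(a_X\cdot\nabla'\hat X_N)\,\partial_1\hat e_N-(a_X\cdot\nabla'\hat e_N)\,\partial_1\hat X_N\Big].$$
On $x_1\le1$ we have $\partial_1\Phi^\pm=\pm1$. So (3.2) and (4.5) allow us to replace $\partial_1\hat e_N$ by $\nabla'\cdot\hat e'$, and $\partial_1\hat X_N$ by $\pm\nabla'\cdot\hat X'$. Two integrations by parts give
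$$\int(a\cdot\nabla'z)\,\nabla'\cdot W=\int\nabla'z\cdot(a\cdot\nabla')W+O(\|z\|_0\|\nabla'W\|_0).$$
Also $\partial_j\hat X_N=N\cdot\partial_j\hat X+O(\ell\mathcal N)$ in $L^2$, and likewise for $e$. Thus each of the two terms in the bracket contributes at most $\int|a_X||N||\nabla'\hat X||\nabla'\hat e|+C\ell\mathcal N^2$.

By the Cauchy–Schwarz inequality, (4.14), and the lower bounds for $S_\pm$,
$$2|I|\le\int_{\Omega_T}2\kappa|N|\,|\nabla'(\hat H,\hat h,\hat e)|^2+C\ell\mathcal N^2\le\theta\,\mathcal E+C\ell\mathcal N^2.$$
Hence $\mathcal E\lesssim\ell\mathcal N^2$, which gives
$$\|\nabla'\partial^\beta V\|_0^2\lesssim\ell\mathcal N^2\qquad(|\beta|=m-1).\tag{4.15}$$

### 4.6. Estimate with time derivatives only

The last case is $\partial^\alpha=\partial_t^m$. By (4.12),
$$\partial_t^me_N=\nabla'\cdot y+\partial_t^{m-1}(N\cdot f_e),\qquad y=\partial_t^{m-1}(G_3-\nu_2e_N,\ -G_2-\nu_3e_N).$$
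Plancherel's theorem in $x'$ and (4.15) give
$$\big\||\nabla'|^{1/2}y\big\|_{L^2(\Sigma_T)}^2\le2\|\partial_1y\|_0\|\nabla'y\|_0\lesssim\ell^{1/2}\mathcal N^2.$$
Also $|\psi|_m^2\lesssim|\psi|_{m-1/2}|\psi|_{m+1/2}\lesssim\ell\mathcal N^2$. So the boundary integral in (4.13) is $O(\ell^{1/4}\mathcal N^2)$, and $\|\partial_t^mV\|_0\lesssim\ell^{1/8}\mathcal N$. Together with (4.9), this proves (4.1).

We now justify the computations when only $\mathcal X_m<\infty$. Wherever (4.3) was used without a boundary term, the functions $z$, $F$ and $Bz/\sigma$ are in $L^2$. One cuts $z$ off near $\Sigma$, applies Friedrichs' lemma, and removes the cut-off.

In §4.4, one replaces a single derivative in $\partial^\alpha$ by a backward difference quotient. The remainders obey the same bounds, and (4.13) follows in the limit. Its boundary integral is the pairing of $L^2_tH^{1/2}_{x'}$ with $L^2_tH^{-1/2}_{x'}$. The proof of Proposition 4.1 is complete. ∎

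### 4.7. Proof of Theorem 2.1

**Corollary 4.2.** *Let $\mathcal K$ be a linear map from $\ell$-short pairs $(Z,\psi)$ to $\ell$-short data. Suppose that*
$$\mathcal D_k(\mathcal K(Z,\psi))\lesssim\mathcal X_k+C_k\mathcal X_5\qquad(k=5,m),\tag{4.16}$$
*where $C_k\gtrsim M_k$ and $C_5\lesssim1$. For $\ell$ small, independently of $C_m$, every $\ell$-short solution of $(\mathcal P+\mathcal K)(Z,\psi)=(f,g)$ with $\mathcal X_m<\infty$ satisfies*
$$\mathcal X_m+C_m\mathcal X_5\lesssim\mathcal D_m+C_m\mathcal D_5.\tag{4.17}$$

*Proof.* Use the two norms appearing in (4.17). In these norms $\mathcal K$ is bounded, and Proposition 4.1 holds with constant $O(\ell^{1/8})$. So the term $\mathcal K(Z,\psi)$ is absorbed. ∎

Let $(Z,\psi)$ be as in Theorem 2.1. By Lemma 3.2 it solves (3.12), and $\mathcal K=(0,b\psi)$ satisfies (4.16) with $C_k=\mathring C_k$. For $k=5,m$, the data obey
$$\mathcal D_k\lesssim\|f^+\|_{k+1}+\|f^-\|_{H^{k+1}}+|g|_{k+3/2}+\mathring C_k\big(\|f^+\|_6+\|f^-\|_{H^6}+|g|_{13/2}\big).\tag{4.18}$$
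The norm $\mathcal X_m$ is finite. Indeed, (3.7) gives $\partial_1V^{\rm I}\in H_*^{m-1}$, and the transport equation (4.4) then gives $r_X\in H_*^{m-1}$.

To reach an arbitrary $T$, suppose (4.17) is known up to time $t_1$. Take $\vartheta(t)$ equal to $0$ for $t\le t_1-\ell/2$ and to $1$ for $t\ge t_1-\ell/4$. Then $\vartheta\,(Z,\psi)$ solves (3.12) with data
$$\vartheta\,(f,g^\sharp)+\vartheta'\,\big(Z,(\psi,0,0,0)\big).\tag{4.19}$$
The $\mathcal D_k$ norm of the last term is bounded by $\mathcal X_k$ on $\Omega_{t_1}$. Corollary 4.2 extends (4.17) to $t_1+\ell/2$, and finitely many steps reach $T$.

It remains to bound $u$ in the ordinary space $H^m$. The coefficients of $\mathbb L_-$ are bounded in $H^{m+3}$ by $\mathring C_m$. Put $r=(\nabla^-\!\cdot h,\nabla^-\!\cdot e)$. The usual estimate for the transport equation (3.2), whose field is tangent to $\Sigma$, gives
$$\|r\|_{H^{m-1}}\lesssim\|f^-\|_{H^m}+\mathring C_m\big(\|r\|_{L^\infty}+\|f^-\|_{H^4}\big).$$

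By (2.2), $|\partial_t\Phi^-|<|N|$ uniformly. So the relations $h\,\partial_t\Phi^-=N\times e$, $e\,\partial_t\Phi^-=-N\times h$ and $h_N=e_N=0$ force $u=0$. Maxwell's equations and the definition of $r$ can therefore be solved for the normal derivative:
$$\partial_1u=c\,(\partial_tu,\ \nabla'u,\ f^--\nu r,\ r),\tag{4.20}$$
where the matrix $c$ is a smooth function of the first derivatives of $\Phi^-$. Induction on the number of normal derivatives, with the ordinary Moser inequalities, yields
$$\|u\|_{H^m}\lesssim\|u\|_m+\|f^-\|_{H^m}+\mathring C_m\big(\mathcal X_5+\|f^-\|_{H^4}\big).$$
Here we used $\|(u,r)\|_{L^\infty}\lesssim\mathcal X_5$. Combined with (4.17) and (4.18), this proves (2.6). The argument is valid for $d=2$ as well. ∎

## 5. Existence in 2D

Let $d=2$. For an arbitrary pair $w=(Z,\varphi)$, define $\Pi w$ by the substitutions
$$v_1\mapsto v_1+\chi\mathbb B_1,\qquad H_1\mapsto H_1-\chi H_N|_\Sigma,\qquad h_1\mapsto h_1-\chi h_N|_\Sigma,\qquad e\mapsto e-\chi\mathbb B_4,$$
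leaving the other components unchanged. Each substitution enforces one relation in (2.2) and does not affect the others. Thus $\Pi$ is a retraction onto the states satisfying (2.2). By (2.8), it maps $H_*^{k+1}\times H^{k+1}$ continuously into $H_*^k\times H^{k+1}$, after subtraction of the constant state.

### 5.1. Linear well-posedness

**Proposition 5.1.** *In the setting of Corollary 4.2, let $d=2$, $m\ge6$ and $\mathring C_m<\infty$. For all $\ell$-short data with $\mathcal D_m<\infty$, the problem $(\mathcal P+\mathcal K)(Z,\psi)=(f,g)$ has a unique $\ell$-short solution with $\mathcal X_m<\infty$.*

*Proof.* First let $\mathcal K=0$. Since $\zeta=0$, the front decouples, and the boundary conditions for $V$ are
$$q-\mathring h_2G_2=g_2,\qquad E_3+\mathring h_2v_N=g_4.$$
The form $BV\cdot V=2(qv_N+E_3G_2)$ has two positive and two negative eigenvalues. It vanishes under these two conditions when $g=0$, so they are maximally nonnegative. If the state and the data are smooth, we subtract $\chi g_2$ from $q$ and $\chi g_4$ from $E_3$, and obtain $V$ from §2.4. Then $D\psi=v_N+g_1$ determines $\psi$.

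In general, approximate $(\mathring Z-\bar Z,\mathring\varphi)$ in $H_*^{m+4}\times H^{m+4}$ by smooth compactly supported functions, and apply $\Pi$ to the resulting states. The new states are smooth and eventually admissible, and their norms $M_m$ converge. Approximate $g$, $f_N$ and the remaining components of $f$ by smooth compactly supported $\ell$-short functions, in the norms that make up $\mathcal D_m$. Proposition 4.1 bounds the solutions uniformly, and a weak limit solves the problem.

For general $\mathcal K$, the operator $\mathcal P^{-1}\mathcal K$ has norm $O(\ell^{1/8})$, so a Neumann series gives the solution. ∎

*Proof of Theorem 2.2.* We solve (3.12) in steps. Given a solution $(Z,\psi)$ up to $t_1$, solve the problem with data (4.19) up to $t_1+\ell/2$ by Proposition 5.1, and add $(1-\vartheta)(Z,\psi)$. Lemma 3.2 turns the result into a solution of (2.4). The estimate, the regularity of $u$, and uniqueness follow from §4.7. ∎

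### 5.2. Approximate solution

In the nonlinear problem we now take $\nu=v$. By (3.2), this does not change the solutions with initially divergence-free $h$. Define
$$\mathcal G(w)=(\mathbb L_+,\mathbb L_-,\mathbb B_2)(\Pi w).$$

The equations determine formal derivatives at $t=0$ with $\partial_t^jZ\in H^{m+11.5-j}(\Omega)$ and $\partial_t^j\varphi\in H^{m+12-j}(\mathbb R)$ for $1\le j\le m+5$. The lifting theorem [6] provides $w^a$, with $(Z^a-\bar Z,\varphi^a)\in H^{m+12}\times H^{m+12.5}$, that has the given data and these derivatives.

Say that a function is *flat to order $k$* if its time derivatives up to order $k$ vanish at $t=0$. By construction and compatibility, $\mathbb L_\pm(w^a)$ and $\mathbb B(w^a)$ are flat to order $m+4$. By (3.2), (3.6) and the initial constraints, so are $\nabla^-\!\cdot h^a$, $H_N^a|_\Sigma$ and $h_N^a|_\Sigma$. Hence $\Pi w^a-w^a$ is flat to order $m+4$, and $\mathcal G(w^a)\in H^{m+10}$ is flat to order $m+3$.

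Fix $t_0$ so small that $\Pi w^a$ is admissible for $|t|<t_0$, and take $T\le t_0$.

### 5.3. An exact right inverse

Fix $\beta\in C_0^\infty(\{s_0>0\})$ on $\mathbb R^2$ with integral $1$. For boundary functions vanishing in the past, put
$$\mathcal L\lambda(t,x)=\chi(x_1)\int\lambda(t-x_1s_0,\,x_2-x_1s_2)\,\beta(s)\,ds.$$
This extension of $\lambda$ uses only earlier times. By Plancherel's theorem, $\|\mathcal L\lambda\|_{H^k}\lesssim|\lambda|_{k-1/2}$ for $k\ge1$.

For $\lambda=(\lambda_H,\lambda_h)$, let $\Lambda\lambda$ be the source with $\mathcal L\lambda_H$ and $\mathcal L\lambda_h$ in the first components of the equations for $H$ and $h$, and zero elsewhere. The extra unknown $\lambda$ is needed because, by (3.6), the normal components of $\mathbb L_H$ and $\mathbb L_h$ vanish on $\Sigma$ throughout the range of $\Pi$.

Consider the following spaces of functions vanishing in the past:
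$$\mathbf X_s=H_*^s\times H^s(\Sigma_T)\times H^{s-1}(\Sigma_T)\ni(w,\lambda),\qquad\mathbf Y_s=H_*^{s+1}\times H^{s+1}(\Sigma_T).$$
Set
$$\mathcal F(w,\lambda)=\mathcal G(w^a+w)-\mathcal G(w^a)+\Lambda\lambda.$$
In this subsection and the next, $\|\cdot\|_s$ applied to elements of these spaces means the norm of $\mathbf X_s$ or $\mathbf Y_s$. Constants may depend on $w^a$. Put $\alpha=m+2$.

**Lemma 5.2.** *Fix $T$ small. For $x=(w,\lambda)$ in a small ball of $\mathbf X_{12}$,*
$$\|\mathcal F''(x)[y,z]\|_s\lesssim\|y\|_{s+4}\|z\|_7+\|y\|_7\|z\|_{s+4}+\|x\|_{s+4}\|y\|_7\|z\|_7,\qquad6\le s\le\alpha.\tag{5.1}$$
*If also $x\in\mathbf X_{\alpha+10}$, then $\mathcal F'(x)$ has a right inverse $R(x)$ with*
$$\|R(x)y\|_s\lesssim\|y\|_s+\|x\|_{s+6}\|y\|_6,\qquad6\le s\le\alpha+4.\tag{5.2}$$

*Proof.* The map $\Pi$ is quadratic, and $\mathcal G$ is a smooth function of $x_1$, the components of $\Pi w$, and their first derivatives. These arguments are controlled in $H_*^{s+1}$ by the $\mathbf X_{s+4}$ norm, and in $H_*^4$ by the $\mathbf X_7$ norm. So (5.1) follows from (2.7) and (2.8).

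Take $\Pi(w^a+w)$ as the basic state. It is admissible. For $k\le m+6$, its $H_*^{k+5}\times H^{k+6}$ norm is bounded by a multiple of $C_k:=1+\|x\|_{k+6}$. Given $y=(f,g)$, we solve
$$\begin{gathered}(\delta\mathbb L_+,\delta\mathbb L_-)+\Lambda\,\delta\lambda=f,\qquad\mathbb B^\sharp=(0,g,0,0),\\ \delta\lambda_X:=\big(N\cdot f_X-\mathring{\mathbb L}_{X,2}\,\partial_2\psi\big)\big|_\Sigma\quad(X=H,h),\end{gathered}\tag{5.3}$$
where $\mathring{\mathbb L}_{X,2}$ is the second component of $\mathbb L_X$ at the basic state.

By (3.10) and (3.11), this is a problem for $\mathcal P+\mathcal K$. Its data satisfy $\mathcal D_k\lesssim\|y\|_k+C_k\|y\|_5$. The operator $\mathcal K$ consists of four kinds of terms, and each satisfies (4.16):

- the boundary term $b\psi$;
- interior terms $c\Psi$, where $c$ contains at most two derivatives of the state and has $H_*^{k+1}$ norm $\lesssim C_k$;
- the term $v\,\nabla^-\!\cdot\mathring h$ in the equation for $h$, whose normal component involves only $v_N$;
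- the terms $\mathcal L(\mathring{\mathbb L}_{X,2}\,\partial_2\psi)$, which are bounded in $H^k$ by $|\psi|_{k+1/2}+C_k|\psi|_3$.

Choose $T$ so that Proposition 5.1 applies with $\ell=T$ for all $k\le m+6$. It gives a solution, and (4.17) gives the bound (5.2) for $(\delta Z,\psi,\delta\lambda)$.

The choice of $\delta\lambda$ makes $\delta(N\cdot\mathbb L_X)=0$ on $\Sigma$ for $X=H,h$. The boundary conditions give $\delta\mathbb B_1=0$ and $\delta\mathbb B_4=\mathring v_2\varrho$. Linearizing (3.6), we see that both $\delta(H\cdot N)|_\Sigma$ and $\varrho$ solve
$$\partial_tz+\partial_2(\mathring v_2z)=0.$$
So they vanish, and $\delta\mathbb B_4=0$.

Thus $(\delta Z,\psi)$ satisfies the linearization of (2.2). That linearization depends on the state only through $v_2,H_2,h_2,\varphi$, which $\Pi$ does not change. Hence $\Pi'(w^a+w)$ fixes $(\delta Z,\psi)$, and (5.3) says that $\mathcal F'(x)(\delta Z,\psi,\delta\lambda)=y$. ∎

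### 5.4. Nash–Moser iteration

**Lemma 5.3.** *If $\varepsilon=\|y\|_\alpha$ is small, then $\mathcal F(x)=y$ has a solution with $\|x\|_{\alpha-1}\lesssim\varepsilon$.*

*Proof.* Let $\theta_n=2^n$ and $\mathcal S_n=\mathcal S_{\theta_n}$. Start from $x_0=0$, $y_0=y$ and $\mathcal S_{-1}y_{-1}=0$, and define
$$\begin{gathered}f_n=\mathcal S_ny_n-\mathcal S_{n-1}y_{n-1},\qquad z_n=R(\mathcal S_nx_n)f_n,\qquad x_{n+1}=x_n+z_n,\\ Q_n=\mathcal F(x_{n+1})-\mathcal F(x_n)-f_n,\qquad y_{n+1}=y_n-Q_n.\end{gathered}$$
We claim that, for a suitable constant $A$,
$$\|z_n\|_s\le A\varepsilon\theta_n^{s-\alpha}\quad(6\le s\le\alpha+4),\qquad\|Q_n\|_s\le\varepsilon\theta_n^{s-\alpha-1}\quad(6\le s\le\alpha).\tag{5.4}$$

Assume (5.4) for the indices below $n$, and take $A\varepsilon$ small. Then $\|y_k\|_\alpha\le3\varepsilon$ for $k\le n$. For $n\ge1$ we have $f_n=(\mathcal S_n-\mathcal S_{n-1})y_{n-1}-\mathcal S_nQ_{n-1}$, and $f_0=\mathcal S_0y$. So (2.10) gives $\|f_n\|_s\lesssim\varepsilon\theta_n^{s-\alpha}$, with a constant independent of $A$.

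Summing (5.4) gives $\|x_n\|_{\alpha-1}\lesssim A\varepsilon$ and $\|x_n\|_{\alpha+4}\lesssim A\varepsilon\theta_n^4$. Hence
$$\|\mathcal S_nx_n\|_s\lesssim\theta_n^{(s+1-\alpha)_+}\quad(s\le\alpha+10),\qquad\|x_n-\mathcal S_nx_n\|_s\lesssim A\varepsilon\theta_n^{s-\alpha}\quad(s\le\alpha+4),$$
and all these points lie in the ball of Lemma 5.2. Since $\alpha\ge14$, (5.2) gives
$$\|z_n\|_s\lesssim\varepsilon\theta_n^{s-\alpha}+\varepsilon\theta_n^{(s+7-\alpha)_++6-\alpha}\lesssim\varepsilon\theta_n^{s-\alpha}.$$
This fixes $A$.

With $\xi_t=x_n-\mathcal S_nx_n+tz_n$, Taylor's formula gives
$$Q_n=\int_0^1\!\!\int_0^1\mathcal F''(\mathcal S_nx_n+t'\xi_t)[\xi_t,z_n]\,dt'\,dt.$$
By (5.1),
$$\|Q_n\|_s\lesssim A^2\varepsilon^2\big(\theta_n^{s+11-2\alpha}+\theta_n^{(s+5-\alpha)_++14-2\alpha}\big)\lesssim A^2\varepsilon^2\theta_n^{s-\alpha-1}.$$
For small $\varepsilon$ this proves (5.4).

Therefore $x_n$ converges in $\mathbf X_{\alpha-1}$. Finally, $\mathcal F(x_{n+1})=y-(y_n-\mathcal S_ny_n)+Q_n$ converges to $y$ in $\mathbf Y_6$. ∎

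### 5.5. Proof of Theorem 2.3

*Existence.* Let $y=-\chi(t/\tau)\mathcal G(w^a)$ for $t>0$, and $y=0$ for $t<0$. The flatness of $\mathcal G(w^a)$ and (2.9) show that $y\in\mathbf Y_\alpha$, with norm tending to $0$ as $\tau\to0$. For small $\tau$, Lemma 5.3 gives $(w,\lambda)\in\mathbf X_{m+1}$ such that
$$\mathcal G(w^a+w)+\Lambda\lambda=0\qquad\text{for }0\le t\le\tau.$$
Take the normal traces of the equations for $H$ and $h$. By (3.6), $\lambda=0$ for $t\le\tau$. Since $\mathcal L$ uses only earlier times, $\Lambda\lambda=0$ there as well.

Thus $(Z,\varphi)=\Pi(w^a+w)$ solves (2.1) on $[0,\tau]$, with $Z-\bar Z\in H_*^m$ and $\varphi\in H^{m+1}$. The divergences vanish by (3.2). Then (4.20), with $f^-=r=0$, gives $u-\bar u\in H^m$.

*Uniqueness.* Let a second solution in the stated class agree with this one up to a time $t_*\in[0,\tau)$. By (3.2) and (3.6), it also satisfies (2.2) and $\nabla^-\!\cdot h=0$. The equations determine the time derivatives at $t_*$. So the difference $z=(\delta Z,\psi)$, extended by zero for $t<t_*$, lies in $H_*^9\times H^9$. Write $\|z\|_k=\|\delta Z\|_k+|\psi|_k$, with the norms taken up to time $t_*+\ell$.

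Expand $\mathbb L_\pm$, $\mathbb B$ and $h_N|_\Sigma$ about the first solution. The good unknown of $z$ then solves a problem for $\mathcal P+\mathcal K$, with $\mathcal K$ as in Lemma 5.2 but without the terms containing $\mathcal L$. The data are quadratic remainders, and (2.7) gives $\mathcal D_6\lesssim\|z\|_6\|z\|_9$. By Corollary 4.2,
$$\|z\|_6\le C\|z\|_9\|z\|_6,$$
with $C$ independent of small $\ell$. Since $\|z\|_9\to0$ as $\ell\to0$, the two solutions agree beyond $t_*$. Hence they agree on $[0,\tau]$. ∎
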